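\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label={(\roman*)},leftmargin=9mm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
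\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\title{The concordance invariant part of the extended link signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multivariable signature and nullity of a $\mu$-colored link extend to the full torus $\T^\mu$. Cimasoni, Ferretti and Popova showed that these extensions are concordance invariants on an explicit dense subset $\T^\mu_!$. We prove that on this subset they are invariant under $0.5$-solvable cobordism. We then show that no further concordance invariant can be extracted from them: two links whose signatures and nullities agree on $\T^\mu_!$ are smoothly concordant to links whose signatures and nullities agree everywhere. We also describe all the signature functions occurring in a given concordance class. Finally, we extend the Murasugi--Tristram inequality to all of $\T^\mu_!$, with a correction term which vanishes for $\mu$-component links and is unavoidable in general. Along the way, we observe that for $\mu\ge 3$ the extended invariants can depend on an auxiliary choice made in their definition.
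\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $L=L_1\cup\dots\cup L_\mu$ be a \emph{$\mu$-colored link}, that is, an oriented link in $S^3$ partitioned into $\mu$ non-empty sublinks. Cimasoni and Florens~\cite{CF} attach to it a \emph{signature} $\sigma_L$ and a \emph{nullity} $\eta_L$. These are integer valued functions on $\T^\mu_*:=(S^1\setminus\{1\})^\mu$, and for $\mu=1$ they are the invariants of Levine and Tristram. Write $\T^\mu=(S^1)^\mu$, $\one=(1,\dots,1)$ and $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$. The behavior of these functions under concordance is governed by the set
\[
\T^\mu_!:=\{\omega\in\T^\mu\mid p(\omega)\neq0\text{ for all $p\in\Lambda$ with }p(\one)=\pm1\}\,,
\]
whose complement is the set of \emph{concordance roots}. For $\mu=1$, Nagel and Powell~\cite{NP} proved that the signature and nullity at $\omega\ne1$ are concordance invariants exactly when $\omega\in\T^1_!$, the necessity being due to Cha and Livingston~\cite{CL}. For arbitrary $\mu$, Conway, Nagel and Toffoli~\cite{CNT} showed that on $\T^\mu_!\cap\T^\mu_*$ they satisfy a Murasugi--Tristram inequality and are invariant under \emph{$0.5$-solvable cobordism}. This relation, introduced by Cha~\cite{Cha} after~\cite{COT}, is much coarser than concordance.

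\medskip

Cimasoni, Markiewicz and Politarczyk~\cite{CMP} extended $\sigma_L$ and $\eta_L$ to the whole of $\T^\mu$. Cimasoni, Ferretti and Popova then proved that the extensions are topological concordance invariants at every point of $\T^\mu_!$ \cite[Theorem~1.2]{CFP}. They used the new values to tell certain links from their mirror images up to concordance, and they noted that their theorem is weaker than what is known on $\T^\mu_*$. Three questions thus arise. Can concordance be replaced by $0.5$-solvable cobordism? Is anything lost by restricting to $\T^\mu_!$? And do the extended invariants bound the genus of cobordisms? In this article, we answer all three.

One point must be settled first. The extensions are built from a closed $3$-manifold $M_L$ and a choice of \emph{meridional homomorphism} $H_1(M_L)\to\Z^\mu$, which we call a \emph{marking} of $L$. According to \cite[Theorem~4.4]{CMP}, the result does not depend on this choice. This is true if $\mu\le2$, if the linking numbers between different colors vanish, or if at most one coordinate of $\omega$ equals $1$ (Proposition~\ref{prop:marking}). It is false in general, for the signature as well as for the nullity (Examples~\ref{exs:marking}). We therefore work with \emph{marked links}. A $0.5$-solvable cobordism, and in particular a concordance, induces a bijection between the markings of its two ends. Two marked links are called concordant, or $0.5$-solvable cobordant, if they are related by such a cobordism under which their markings correspond. This is also how \cite[Theorem~1.2]{CFP} should be read.

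\medskip

Our first result weakens the hypothesis of that theorem.

\begin{thm}
\label{thm:solv}
If two marked $\mu$-colored links $L$ and $L'$ are $0.5$-solvable cobordant, then $\sigma_L(\omega)=\sigma_{L'}(\omega)$ and $\eta_L(\omega)=\eta_{L'}(\omega)$ for all $\omega\in\T^\mu_!$.
\end{thm}

Our main result says that its conclusion cannot be strengthened, even for smooth concordance. Call $q\in\Lambda$ \emph{symmetric} if it is fixed by the involution $t_i\mapsto t_i^{-1}$, so that $q$ is real on $\T^\mu$. A \emph{sum of signs} is a function on $\T^\mu$ of the form $\omega\mapsto\sgn q_1(\omega)+\dots+\sgn q_n(\omega)$ with all $q_k$ symmetric.

\begin{thm}
\label{thm:complete}
Let $L$ and $L'$ be marked $\mu$-colored links.
\begin{enumerate}
\item A function $\T^\mu\to\Z$ is the signature of a marked link smoothly concordant to $L$ if and only if it is a sum of signs and agrees with $\sigma_L$ on $\T^\mu_!$.
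\item We have $(\sigma_L,\eta_L)=(\sigma_{L'},\eta_{L'})$ on $\T^\mu_!$ if and only if $L$ and $L'$ are smoothly concordant to marked links $J$ and $J'$, respectively, such that $(\sigma_J,\eta_J)=(\sigma_{J'},\eta_{J'})$ on all of $\T^\mu$.
\end{enumerate}
Both statements remain true with topological concordance or $0.5$-solvable cobordism in place of smooth concordance.
\end{thm}

Thus \emph{every} concordance invariant that can be computed from the pair of functions $(\sigma_L,\eta_L)$ is determined by their restrictions to $\T^\mu_!$. The same holds for the non-extended invariants (Remark~\ref{rem:nonext}). Looking at one point at a time, we get the theorem of~\cite{CL,NP} for any number of colors.

\begin{cor}
\label{cor:iff}
The integer $\sigma_L(\omega)$ is a concordance invariant of marked $\mu$-colored links if and only if $\omega\in\T^\mu_!$, and likewise for $\eta_L(\omega)$. If $\omega$ is a concordance root, then $\sigma_L(\omega)$ takes every integer value, and $\eta_L(\omega)$ is unbounded, on every smooth concordance class.
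\end{cor}

Our third result is a quantitative version of concordance invariance. The terms appearing in it are defined in Section~\ref{sec:genus}, where a slightly stronger inequality is proved.

\begin{thm}
\label{thm:genus-intro}
Let $\Sigma$ be a colored cobordism with $c$ double points between $\mu$-colored links $L$ and $L'$. Then $L$ and $L'$ admit markings such that for all $\omega\in\T^\mu_!$,
\[
|\sigma_L(\omega)-\sigma_{L'}(\omega)|+|\eta_L(\omega)-\eta_{L'}(\omega)|\le-\chi(\Sigma)+c+\kappa_\omega(\Sigma)\,.
\]
\end{thm}

The term $\kappa_\omega(\Sigma)$ counts cancellations between linking numbers. It vanishes for $\omega\in\T^\mu_*$, where we recover \cite[Theorem~1.2]{CNT}. It vanishes for all $\omega$ if $\mu=1$, or if $L$ and $L'$ have $\mu$ components. In general, it cannot be multiplied by any constant smaller than $1$ (Example~\ref{ex:kappa}). As an application, we obtain links whose cobordism distance to their mirror image is arbitrarily large, although the non-extended invariants do not distinguish the two.

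\medskip

Let us indicate the origin of the tools. The metabolic matrices behind Theorem~\ref{thm:complete} are modelled on those of~\cite{CL}, and we realize them by surgery in the manner of Levine~\cite{Lev}. The expression of a signature as a sum of signs comes from real algebraic geometry~\cite{PS}. The cancellation of pairs of plumbings used for Theorem~\ref{thm:genus-intro} is a variant of a construction in \cite[Section~4]{CNT}. Among related results, Livingston~\cite{Liv} characterized the averaged signature functions of knots, and Degtyarev, Florens and Lecuona~\cite{DFL} proved that the slope is a concordance invariant away from concordance roots. Recently, Cimasoni, Conway and Simian~\cite{CCS} defined concordance obstructions with values in Witt groups, which also involve a choice of meridional homomorphism. We do not address the problem of deciding which functions on $\T^\mu_!$ are signatures of links.

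\medskip

Section~\ref{sec:background} gathers the background and discusses markings. Theorem~\ref{thm:solv} is proved in Section~\ref{sec:solv}, Theorem~\ref{thm:complete} and its corollary in Section~\ref{sec:complete}, and Theorem~\ref{thm:genus-intro} in Section~\ref{sec:genus}. The application is given in Section~\ref{sec:ex}.

\section{Background on extended signatures and nullities}
\label{sec:background}

We fix our conventions in Section~\ref{sub:twisted}, describe the manifold $M_L$ in Section~\ref{sub:ML}, and list the facts we need about the extended invariants in Section~\ref{sub:ext}. Section~\ref{sub:marking} examines the role of the marking.

\subsection{Twisted coefficients}
\label{sub:twisted}

Manifolds are compact, oriented and topological. Surfaces in $4$-manifolds are locally flat, and hence have normal bundles \cite[Section~9.3]{FQ}. We write $I=[0,1]$, and regard $\Z^\mu$ as the multiplicative group generated by $t_1,\dots,t_\mu$. A space $X$ is \emph{over $\Z^\mu$} if it comes with a homomorphism $H_1(X)\to\Z^\mu$. Any $\omega\in\T^\mu$ then defines a character $H_1(X)\to S^1$ via $t_i\mapsto\omega_i$, and thus a local system $\C^\omega$. We set $\beta^\omega_i(X)=\dim H_i(X;\C^\omega)$, and call $X$ \emph{$\omega$-acyclic} if all these numbers vanish. A product $X\times S^1$ is $\omega$-acyclic as soon as the character is non-trivial on the second factor.

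The set $\T^\mu_!$ contains $\one$ and, more generally, $\{\pm1\}^\mu$, since $p(\omega)\equiv p(\one)\pmod 2$ at such points. We use its definition through the following form of a standard argument, compare \cite[Lemma~2.16]{CNT}.

\begin{lem}
\label{lem:semi}
For every $\omega\in\T^\mu_!$, there is a finite prime field $\F$ such that
\[
\dim_\C H_i(\C^\omega\otimes_\Lambda C)\le\dim_\F H_i(\F\otimes_\Lambda C)
\]
for all $i$ and all complexes $C$ of finitely generated free $\Lambda$-modules. Here each $t_j$ acts trivially on $\F$.
\end{lem}

\begin{proof}
The integers $p(\one)$ with $p\in\Lambda$ and $p(\omega)=0$ form a proper ideal of $\Z$. Let $\F$ be the quotient of $\Z$ by a maximal ideal containing it. If a minor of a matrix over $\Lambda$ vanishes at $\omega$, then it vanishes in $\F$. Hence the rank of each differential over $\C^\omega$ is at least its rank over $\F$.
\end{proof}

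For a $4$-manifold $W$ over $\Z^\mu$, let $\sigma_\omega(W)$ be the signature of the Hermitian intersection form on $H_2(W;\C^\omega)$, and set $\sigma(W)=\sigma_\one(W)$. A closed $3$-manifold $M$ over $\Z^\mu$ has a \emph{$\rho$-invariant} $\rho_\omega(M)$~\cite{APS}. It is additive under disjoint union and connected sum, changes sign with the orientation, and satisfies $\rho_{\overline\omega}=\rho_\omega$ and
\begin{equation}
\label{eq:APS}
\rho_\omega(\partial W)=\sigma(W)-\sigma_\omega(W)\,.
\end{equation}
See \cite[Remark~2.5]{CFP}, and \cite[Section~2.2]{CNT} for the passage to topological manifolds. For a closed surface $F$ and any homomorphism $H_1(F\times S^1)\to\Z^\mu$, we have
\begin{equation}
\label{eq:FS1}
\rho_\omega(F\times S^1)=0\,.
\end{equation}
Indeed, the product of a hyperelliptic involution with a reflection of $S^1$ reverses the orientation and acts by $-1$ on $H_1(F\times S^1)$, whence $\rho_\omega=-\rho_{\overline\omega}=-\rho_\omega$.

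\subsection{The generalized Seifert surgery}
\label{sub:ML}

We follow \cite[Section~2.2]{CFP}; the construction is a variant of one by Toffoli~\cite{Tof}. The exterior $X_L$ of a colored link $L$ is a space over $\Z^\mu$, the meridians of $L_i$ being sent to $t_i$. The \emph{Seifert longitude} of a component $K\subset L_i$ is the longitude whose total linking number with $L_i$ is zero.

Let $\Gamma_L$ be the graph with one vertex for each component of $L$, in which two components $K,K'$ of different colors are joined by $|\lk(K,K')|$ edges of sign $\varepsilon=\sgn\lk(K,K')$. For each $K$, take an oriented disc $D_K$ and remove the interiors of disjoint discs $D_{K,e}$, one for each edge $e$ at $K$; call the result $D_K^\circ$. The \emph{plumbing} $P_L$ is obtained from the pieces $D_K^\circ\times S^1$ by the gluings
\begin{equation}
\label{eq:glue}
\partial D_{K,e}\times S^1\longrightarrow\partial D_{K',e}\times S^1\,,\qquad(x,y)\longmapsto(y^{\varepsilon(e)},x^{\varepsilon(e)})\,,
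\end{equation}
where the circles $\partial D_{K,e}$ are oriented as boundaries of the removed discs. Let $T_e\subset P_L$ denote the resulting torus. The closed manifold $M_L=X_L\cup-P_L$ is formed by sending $\partial D_K\times\{\ast\}$ to the Seifert longitude of $K$, and $\{\ast\}\times S^1$ to its meridian.

A \emph{marking} of $L$ is an extension $\varphi\colon H_1(M_L)\to\Z^\mu$ of the homomorphism on $H_1(X_L)$. Markings exist by \cite[Lemma~2.11]{CMP}. Cutting $M_L$ along all the tori $T_e$ leaves a connected manifold $M_L^{\mathrm{cut}}$. Its first homology is generated by the meridians and the circles $\partial D_{K,e}$, and in $M_L$ each of these circles is a meridian up to orientation. Therefore, given one marking $\varphi$, the others are the homomorphisms
\begin{equation}
\label{eq:markings}
\varphi'(\gamma)=\varphi(\gamma)\prod_e g_e^{\,\gamma\cdot T_e}\qquad\text{with }g_e\in\Z^\mu\,.
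\end{equation}

\subsection{Extended signatures and nullities}
\label{sub:ext}

For a fixed marking, the construction of \cite[Section~4]{CMP} gives functions $\sigma_L,\eta_L\colon\T^\mu\to\Z$ with the following properties; see also \cite[Sections~2.3 and~5]{CFP}.
\begin{enumerate}[label=(E\arabic*),leftmargin=11mm]
\item\label{E1} There is a $4$-manifold $W$ over $\Z^\mu$ such that $\pi_1(W)\to\Z^\mu$ is an isomorphism, $\partial W$ is the connected sum of $M_L$ with some $3$-tori, and $\sigma_L(\omega)=\sigma_\omega(W)$ for all $\omega$. In particular,
\begin{equation}
\label{eq:rho}
\sigma_L(\omega)=\sigma_L(\one)-\rho_\omega(M_L)\,.
\end{equation}
\item\label{E2} We have $\eta_L(\omega)=\beta_1^\omega(M_L)$ for $\omega\neq\one$, and $\eta_L(\one)=\beta_1^\one(M_L)-\mu$.
\item\label{E3} On $\T^\mu_*$, these functions are those of~\cite{CF}. There, by \cite[Proposition~1.1]{CNT}, $\sigma_L(\omega)$ is the twisted signature of the exterior of any union of surfaces $F_1\cup\dots\cup F_\mu\subset B^4$, meeting in transverse double points, with $\partial F_i=L_i$.
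\item\label{E4} The integer $\sigma_L(\one)$ is determined by the colors and linking numbers of the components.
\end{enumerate}
Equations~\eqref{eq:APS}, \eqref{eq:FS1} and~\eqref{eq:rho} immediately give our means of comparing signatures.

\begin{lem}
\label{lem:compare}
Let $L,L'$ be marked links. Let $Z$ be a $4$-manifold over $\Z^\mu$ whose boundary is the disjoint union of $-M_L$, of $M_{L'}$, and possibly of products of closed surfaces with $S^1$. Then $\sigma_{L'}(\omega)-\sigma_L(\omega)-\sigma_\omega(Z)$ does not depend on $\omega\in\T^\mu$.\qed
\end{lem}

\subsection{Dependence on the marking}
\label{sub:marking}

\begin{prop}
\label{prop:marking}
Assume that $\omega=\one$, or that $\Gamma_L$ has no edge between colors $i$ and $j$ with $\omega_i=\omega_j=1$. Then $\sigma_L(\omega)$ and $\eta_L(\omega)$ do not depend on the marking.
\end{prop}

\begin{proof}
Let $\varphi,\varphi'$ be related by~\eqref{eq:markings}. Remove from $M_L\times I$ a tubular neighborhood $T_e\times D^2$ of each torus $T_e\times\{1/2\}$, and call the result $Z$. Replacing $T_e$ by $Z\cap(T_e\times[1/2,1])$ in~\eqref{eq:markings} defines a homomorphism on $H_1(Z)$ which restricts to $\varphi$ at the bottom and to $\varphi'$ at the top. The other boundary components of $Z$ are $3$-tori, so Lemma~\ref{lem:compare} applies. Novikov additivity gives $\sigma(Z)=0$.

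Under the second hypothesis, all the $T_e$ are $\omega$-acyclic. By Mayer--Vietoris, the inclusions of $M_L^{\mathrm{cut}}$ in $M_L$ and of $M_L^{\mathrm{cut}}\times I$ in $Z$ then induce isomorphisms in $\C^\omega$-homology. So the two nullities agree, and $\sigma_\omega(Z)=0$. This applies in particular to $\omega\in\T^\mu_*$, where the two signatures agree by~\ref{E3}. Hence the constant of Lemma~\ref{lem:compare} is zero, and the claim on signatures follows. Finally, $\eta_L(\one)$ does not involve the marking.
\end{proof}

\begin{exs}
\label{exs:marking}
The hypothesis cannot be dropped.
\begin{enumerate}
\item Let $L$ be the split union of a Hopf link colored $1,2$ and an unknot colored $3$. Then $M_L=(S^1\times S^1\times S^1)\#(S^1\times S^2)$. The first two circles of the $3$-torus are the meridians of the Hopf link, and a marking can send the third one to any element of $\Z^3$. Take $\omega=(1,1,-1)$. If the third circle is sent to $1$, then the character is trivial on the $3$-torus and $\eta_L(\omega)=3$. If it is sent to $t_3$, then the $3$-torus is $\omega$-acyclic and $\eta_L(\omega)=1$.

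\item Let $L^0$ be a $3$-component link colored $1,2,3$ with all linking numbers equal to $1$. Let $L$ be its split union with an unknot colored $4$, and take $\omega=(1,1,1,-1)$. We have $M_L=M_{L^0}\#(S^1\times S^2)$, so $\rho_\omega(M_L)=\rho_\omega(M_{L^0})$. This vanishes for a marking $\varphi$ which does not involve $t_4$ on $M_{L^0}$.

Now let $\varphi'$ be given by~\eqref{eq:markings} with $g_e=t_4$ for the three edges. The manifold $M_{L^0}$ bounds the $4$-manifold $N$ obtained from $B^4$ by attaching $0$-framed $2$-handles along $L^0$ and plumbing each pair of handles once, negatively. Up to homotopy, $N$ is a wedge of three circles and three spheres, and the character extends to $N$ with value $z=-1$ on the circles. Each sphere is the core of a handle capped off in $B^4$, and has self-intersection $0$. Two distinct spheres have intersection number $1-z$, the first term coming from $B^4$ and the second from the plumbing point. So the untwisted form ($z=1$) is zero, while the twisted form has eigenvalues $4,-2,-2$. Hence $\rho_\omega(M_L)=1$ for $\varphi'$. By~\eqref{eq:rho} and the case $\omega=\one$ of Proposition~\ref{prop:marking}, the two markings give different values of $\sigma_L(\omega)$.
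\end{enumerate}
\end{exs}

\section{Invariance by $0.5$-solvable cobordism}
\label{sec:solv}

This section is devoted to Theorem~\ref{thm:solv}. We argue directly on a cobordism between the closed manifolds $M_L$ and $M_{L'}$, so that no Maslov index has to be computed. The following inequality will be used again in Section~\ref{sec:genus}.

\begin{prop}
\label{prop:ineq}
Let $Z$ be a connected $4$-manifold with a character $\psi\colon H_1(Z)\to S^1$, and take all homology with coefficients in $\C^\psi$. Suppose that $\partial Z=-M\sqcup M'\sqcup N$, where $N$ is acyclic or empty, and where $H_0(M)\to H_0(Z)$ and $H_0(M')\to H_0(Z)$ are isomorphisms. Set $h=\dim H_1(Z,M)$ and $h'=\dim H_1(Z,M')$. Let $\cL\subset H_2(Z)$ be an isotropic subspace of dimension $r\ge0$ which injects into $H_2(Z,M)$ and into $H_2(Z,M')$. Then
\[
|\sigma_\psi(Z)|+|\dim H_1(M)-\dim H_1(M')|\le\chi(Z)+2\max(h,h')-2r\,.
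\]
\end{prop}

\begin{proof}
As $N$ is acyclic, $H_i(Z,M)$ is dual to $H_{4-i}(Z,M')$. So $A=H_2(Z,M)$ and $A'=H_2(Z,M')$ both have dimension $n=\chi(Z)+h+h'$. They are perfectly paired, and the natural maps $j\colon H_2(Z)\to A$ and $j'\colon H_2(Z)\to A'$ satisfy $\langle jx,j'y\rangle=x\cdot y$. The exact sequence of $(Z,M)$ gives
\[
\dim H_1(M)=\dim H_1(Z)-h+n-\rk j\,,
\]
and similarly for $M'$. Hence
\begin{equation}
\label{eq:b1}
|\dim H_1(M)-\dim H_1(M')|\le|\rk j-\rk j'|+|h-h'|\,.
\end{equation}

Let $\cL^\perp\subset H_2(Z)$ be the orthogonal of $\cL$, and let $s$ be its codimension. Since $\cL$ is isotropic, the intersection form has the same signature on $\cL^\perp$ as on $H_2(Z)$. The maps $j$ and $j'$ induce maps
\[
j_0\colon\cL^\perp\to(j'\cL)^\perp/j\cL\quad\text{and}\quad j_0'\colon\cL^\perp\to(j\cL)^\perp/j'\cL\,,
\]
whose targets have dimension $n-2r$. The kernels of $j$ and $j'$ lie in the radical of the form, and so in $\cL^\perp$. It follows that $\rk j=s+r+\rk j_0$ and $\rk j'=s+r+\rk j_0'$. Moreover, $\ker j_0=\cL+\ker j$ and $\ker j_0'=\cL+\ker j'$ lie in the radical of the form restricted to $\cL^\perp$. This restriction thus has rank at most $\min(\rk j_0,\rk j_0')$. Therefore
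\[
|\sigma_\psi(Z)|+|\rk j-\rk j'|\le\min(\rk j_0,\rk j_0')+|\rk j_0-\rk j_0'|=\max(\rk j_0,\rk j_0')\le n-2r\,.
\]
Together with~\eqref{eq:b1}, this is the claim.
\end{proof}

We take the next definition from \cite[Section~5]{CNT}; see also~\cite{Cha}.

\begin{definition}
\label{def:solv}
A \emph{$0.5$-solvable cobordism} between colored links $L$ and $L'$ is a connected $4$-manifold $V$ with $\partial V=-X_L\cup X_{L'}$, the boundary tori being identified so that colors, meridians and $0$-framed longitudes match, such that:
\begin{enumerate}
\item the inclusions induce isomorphisms $H_1(X_L)\cong H_1(V)\cong H_1(X_{L'})$;
\item the group $H_2(V,X_L)$ has rank $2r$, and there are classes $\ell_1,\dots,\ell_r\in H_2(V;\Z[H_1(V)])$ on which the equivariant intersection form vanishes;
\item there are classes $d_1,\dots,d_r\in H_2(V)$ such that the images of the $\ell_i$ in $H_2(V)$ satisfy $\ell_i\cdot d_k=\delta_{ik}$.
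\end{enumerate}
\end{definition}

The exterior of a concordance is such a cobordism, with $r=0$.

By (i), corresponding components of $L$ and $L'$ have the same linking numbers. So their Seifert longitudes match and $P_L=P_{L'}$. Insert a collar $\partial X_L\times I$ between $X_L$ and $X_{L'}$ in $\partial V$, and glue $P_L\times I$ along it. This yields
\[
Z=V\cup(P_L\times I)\qquad\text{with}\qquad\partial Z=-M_L\sqcup M_{L'}\,.
\]
Excision gives $H_*(Z,M_L)\cong H_*(V,X_L)$. By (i), the group $H_1(V,X_L)$ and the connecting map $H_2(V,X_L)\to H_1(X_L)$ vanish, so $H_1(M_L)\to H_1(Z)$ is an isomorphism. The same holds for $L'$. Every marking of $L$ thus extends uniquely to $Z$, and restricts to a marking of $L'$. This is the bijection between markings mentioned in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Let $Z$ be as above, over $\Z^\mu$. By (i) and duality, $H_i(Z,M_L)$ and $H_i(Z,M_{L'})$ vanish for $i\ne2$ with coefficients in any field. In particular, $\chi(Z)=2r$. Fix $\omega\in\T^\mu_!$, and let $\F$ be given by Lemma~\ref{lem:semi}. By that lemma, $H_1(Z,M_L;\C^\omega)$ and $H_1(Z,M_{L'};\C^\omega)$ vanish.

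The images of the $\ell_i$ span an isotropic subspace $\cL$ of $H_2(Z;\C^\omega)$. We claim that they are linearly independent in $H_2(Z,M_L;\C^\omega)$. Let $C$ be a finite free $\Lambda$-complex computing the homology of $(Z,M_L)$. Let $C'$ be obtained from $C$ by adding $r$ generators in degree $3$ whose boundaries represent $\ell_1,\dots,\ell_r$. For $R=\F$ and for $R=\C^\omega$, there is an exact sequence
\[
0\to H_3(R\otimes C)\to H_3(R\otimes C')\to R^r\xrightarrow{(\ell_1,\dots,\ell_r)}H_2(R\otimes C)\,.
\]
For $R=\F$, the first group is zero, and the last map is injective because of the dual classes $d_k$. So $H_3(\F\otimes C')=0$. Lemma~\ref{lem:semi} gives $H_3(\C^\omega\otimes C')=0$, which proves the claim. The same argument applies to $M_{L'}$.

Proposition~\ref{prop:ineq} now yields $\sigma_\omega(Z)=0$ and $\beta_1^\omega(M_L)=\beta_1^\omega(M_{L'})$ for all $\omega\in\T^\mu_!$. By~\ref{E2}, the nullities agree on $\T^\mu_!$. By Lemma~\ref{lem:compare}, the difference $\sigma_{L'}-\sigma_L$ is constant on $\T^\mu_!$. It vanishes at $\one$ by~\ref{E4}.
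\end{proof}

\begin{rems}
\begin{enumerate}
\item By \cite[Corollary~2.17]{Cha}, the extended invariants on $\T^\mu_!$ are therefore preserved by Whitney tower and grope concordance of height $3$.
\item The index $0.5$ cannot be lowered. Knots with trivial Arf invariant are $0$-solvable~\cite{COT}, and the sum of two right-handed trefoils is such a knot with non-zero signature at $-1$.
\end{enumerate}
\end{rems}

\section{The signature functions of a concordance class}
\label{sec:complete}

We now prove Theorem~\ref{thm:complete}. We first construct an elementary concordance whose effect on the signature and nullity is known at every point of $\T^\mu$. We then show that finitely many such concordances suffice. For $p\in\Lambda$, let $V(p)$ be its zero set in $\T^\mu$, let $\delta_p$ be the indicator function of $V(p)$, and let $\overline p$ be the image of $p$ under $t_i\mapsto t_i^{-1}$.

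\begin{prop}
\label{prop:move}
Let $L$ be a marked link, and let $p,q\in\Lambda$ satisfy $p(\one)=1$ and $q=\overline q$. Then $L$ is smoothly concordant to a marked link $J$ such that, on all of $\T^\mu$,
\[
\sigma_J=\sigma_L+\delta_p\sgn q\qquad\text{and}\qquad\eta_J=\eta_L+\delta_p\,(2-|\sgn q|)\,.
\]
\end{prop}

\begin{proof}
Call a framed oriented link $a\cup b$ in the interior of $X_L$ \emph{admissible} if it satisfies the following conditions: $a$ bounds an embedded disc in $X_L$ and has framing $0$; $b$ is null-homotopic in $X_L$ and has framing $q(\one)$ in $S^3$; and $a\cup b$ is a positive Hopf link in $S^3$.

Given such a link, let $Z$ be obtained from $M_L\times I$ by attaching $2$-handles along $(a\cup b)\times\{1\}$. Then $Z\simeq M_L\vee S^2\vee S^2$, and the marking extends uniquely to $Z$. The two spheres are formed by the cores of the handles and null-homotopies in $X_L\times I$. After choosing lifts of $a$ and $b$ to the $\Z^\mu$-cover of $X_L$, their equivariant intersection matrix reads
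\[
Q=\begin{pmatrix}0&u\\ \overline u&v\end{pmatrix}\qquad\text{with }u,v\in\Lambda,\quad u(\one)=1,\quad v(\one)=q(\one)\,.
\]

\smallskip
\emph{Step 1: we can arrange that $u=p$ and $v=q$.} A Hopf link in a small ball is admissible, with $u=1$ and $v=q(\one)$. Since $p-1$ is an integral combination of elements $g-1$ with $g\in\Z^\mu$, and $q-q(\one)$ is an integral combination of elements $g+g^{-1}-2$, it suffices to change $u$ and $v$ separately by plus or minus such an element, keeping the link admissible.

The chosen lifts assign a label $g\in\Z^\mu$ to every arc in $X_L$ from $b$ to $a$, or from $b$ to itself, and all labels occur. Push a finger of $b$ along such an arc and through the strand at its end. This crossing change can be given either sign $\epsilon$. Its trace has one intersection point, with group element $g$. In the first case, it changes $u$ by $\epsilon g$. In the second, it changes $v$ by $\epsilon(g+g^{-1})$, up to an integer determined by the framing. The other entry is unaffected.

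Now fix $g$ and $\epsilon$. Perform a crossing change of sign $-\epsilon$ along an arc labelled $1$. It can be undone by a crossing change of sign $\epsilon$ along a short arc $\gamma$, also labelled $1$. Before doing so, isotope $\gamma$ in $S^3$, fixing its ends and avoiding $a\cup b$, and let it cross $L$ so that its label becomes $g$. This is possible because crossing $L_i$ multiplies the label by $t_i$ or $t_i^{-1}$, at will. Then perform the second crossing change along the new arc. The resulting link is isotopic in $S^3$ to the one we started with, the curve $a$ has not moved, and $b$ has changed by a homotopy in $X_L$. So the link is again admissible. We have changed $u$ by $\epsilon(g-1)$, or $v$ by $\epsilon(g+g^{-1}-2)$, as required.

\smallskip
\emph{Step 2: the concordance.} Push the interior of the disc bounded by $a\times\{1\}$ into $X_L\times I$, remove a tubular neighborhood of it from $S^3\times I$, and attach a $2$-handle along $b\times\{1\}$. This amounts to attaching a $1$-handle and a $2$-handle to $S^3\times I$. They cancel, since $a\cup b$ is a Hopf link in $S^3$. So the result is diffeomorphic to $S^3\times I$, and it contains $L\times I$ as a smooth concordance from $L$ to some link $J$.

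The manifold $M_J$ is obtained from $M_L$ by surgery along $a\cup b$, so $\partial Z=-M_L\sqcup M_J$. The concordance and $Z$ induce the same marking on $J$. Indeed, both markings agree with that of $L$ on $M_L\setminus(a\cup b)$, whose first homology surjects onto $H_1(M_J)$.

\smallskip
\emph{Step 3: the invariants of $J$.} We have $H_2(Z;\C^\omega)=H_2(M_L;\C^\omega)\oplus\C^2$. The first summand lies in the radical, and the form on the second is $Q(\omega)$. So $\sigma_\omega(Z)=\sign Q(\omega)$. Since $\sign Q(\one)=0$ and $\sigma_J(\one)=\sigma_L(\one)$ by Theorem~\ref{thm:solv}, Lemma~\ref{lem:compare} gives $\sigma_J(\omega)=\sigma_L(\omega)+\sign Q(\omega)$ for all $\omega$.

Next, $H_1(Z;\C^\omega)\cong H_1(M_L;\C^\omega)$. The manifold $Z$ is also built on $M_J$ with two $2$-handles, and by duality the map $H_2(Z;\C^\omega)\to H_2(Z,M_J;\C^\omega)\cong\C^2$ has the same rank as $Q(\omega)$. The exact sequence of $(Z,M_J)$ then gives $\eta_J(\omega)=\eta_L(\omega)+\nul Q(\omega)$.

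If $p(\omega)\neq0$, then $Q(\omega)$ is non-singular of signature zero. If $p(\omega)=0$, then it is diagonal with entries $0$ and $q(\omega)$. The formulas follow.
\end{proof}

Let $\cS$ be the set of sums of signs; it is a ring. Let $\cZ$ be the set of integral combinations of the functions $\delta_r$ with $r\in\Lambda$. It is a subring of $\cS$, because $\delta_r=1-\sgn(r\overline r)$ and $\delta_r\delta_s=\delta_{r\overline r+s\overline s}$. Each level set of a function in $\cZ$ is a Boolean combination of finitely many sets $V(r)$, so its indicator function lies in $\cZ$. In particular, if $f\in\cZ$ takes only even values, then $f/2\in\cZ$. We also set $\theta=\sum_i(2-t_i-t_i^{-1})$, a polynomial which is non-negative on $\T^\mu$ and vanishes only at $\one$.

\begin{lem}
\label{lem:constructible}
For any marked link $L$, we have $\sigma_L\in\cS$ and $\eta_L\in\cZ$. Moreover, $\sigma_L+\eta_L$ is constant modulo $2$ on $\T^\mu\setminus\{\one\}$.
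\end{lem}

\begin{proof}
For a matrix $A$ over $\Lambda$, let $m_k$ be the sum of the products $m\overline m$ over all its $k\times k$ minors $m$. Then the rank of $A(\omega)$ is $\sum_{k\ge1}(1-\delta_{m_k}(\omega))$. Applying this to the differentials of a cellular chain complex of $M_L$, and using $\delta_\theta$ to adjust the value at $\one$, we get $\eta_L\in\cZ$ from~\ref{E2}.

Let $W$ be as in~\ref{E1}, and let $\omega\ne\one$. As $H_*(\Z^\mu;\C^\omega)=0$, Hopf's exact sequence shows that the finitely generated $\Lambda$-module $\pi_2(W)=H_2(W;\Lambda)$ spans $H_2(W;\C^\omega)$. Hence $\sigma_L(\omega)=\sign G(\omega)$, where $G$ is the equivariant intersection matrix of a finite generating set. Write $\det(x\,\mathrm{Id}+G)=\sum_{k=0}^n e_kx^{n-k}$, so that the $e_k\in\Lambda$ are symmetric. We claim that
\begin{equation}
\label{eq:Descartes}
\sign G(\omega)=\sum_{k=0}^{n-1}\sgn(e_ke_{k+1})(\omega)\,.
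\end{equation}
By Descartes' rule, the numbers of negative and positive eigenvalues of $G(\omega)$ are at most the numbers of sign changes in the sequences $(e_k(\omega))$ and $((-1)^ke_k(\omega))$, respectively. Two successive non-zero terms, with indices $k<l$, contribute exactly one sign change in total if $l=k+1$, and at most one to each sequence otherwise. The differences $l-k$ add up to the rank of $G(\omega)$, so all these estimates are equalities. This proves~\eqref{eq:Descartes}. Adjusting the value at $\one$ again, we obtain $\sigma_L\in\cS$.

Finally, for $\omega\ne\one$, the spaces $H_0(W;\C^\omega)$, $H_1(W;\C^\omega)$ and $H_0(\partial W;\C^\omega)$ vanish. By duality, $H_2(W;\C^\omega)$ has dimension $\chi(W)$, and its radical has dimension $\beta_1^\omega(\partial W)$. Thus $\sigma_L(\omega)+\beta_1^\omega(\partial W)\equiv\chi(W)\pmod2$. Each $3$-torus summand of $\partial W$ adds $3$ or $1$ to $\beta_1^\omega(M_L)$, according to whether the character is trivial on it or not. The last assertion follows.
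\end{proof}

\begin{lem}
\label{lem:onepoly}
If $f\in\cS$ vanishes on $\T^\mu_!$, then there is a single $p\in\Lambda$ with $p(\one)=1$ such that $f$ vanishes outside $V(p)$.
\end{lem}

\begin{proof}
The set where $f\neq0$ is semialgebraic. So it is a finite union of connected real analytic submanifolds $E_1,\dots,E_m$ \cite[Proposition~2.9.10]{BCR}. By hypothesis, each $E_k$ is covered by the countably many closed sets $V(p)$ with $p(\one)=1$. By Baire's theorem, one such polynomial $p_k$ vanishes on a non-empty open subset of $E_k$. Being analytic, it vanishes on all of $E_k$. Take $p=p_1\cdots p_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By Theorem~\ref{thm:solv} and Lemma~\ref{lem:constructible}, the conditions on $\T^\mu_!$ and the condition of being a sum of signs are necessary, even for $0.5$-solvable cobordism. It remains to construct smooth concordances.

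(i) Let $f\in\cS$ agree with $\sigma_L$ on $\T^\mu_!$. By Lemma~\ref{lem:constructible}, we can write $f-\sigma_L=\sum_{k=1}^n\sgn q_k$. By Lemma~\ref{lem:onepoly}, this function vanishes outside $V(p)$ for some $p$ with $p(\one)=1$. Applying Proposition~\ref{prop:move} successively to the pairs $(p,q_1),\dots,(p,q_n)$, we obtain a marked link smoothly concordant to $L$ with signature $\sigma_L+\delta_p(f-\sigma_L)=f$.

(ii) Assume that the invariants of $L$ and $L'$ agree on $\T^\mu_!$. By (i) and Lemma~\ref{lem:constructible}, there is $L''$ smoothly concordant to $L$ with $\sigma_{L''}=\sigma_{L'}$ everywhere. The function $f=\eta_{L'}-\eta_{L''}$ lies in $\cZ$, and vanishes on $\T^\mu_!$ by Theorem~\ref{thm:solv}. In particular, it vanishes at $\one$ and at $(-1,\dots,-1)$. By the parity statement of Lemma~\ref{lem:constructible}, it is therefore even everywhere. So $f=2\sum_kn_k\delta_{r_k}$ for some $n_k\in\Z$ and $r_k\in\Lambda$.

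Choose $p$ for $f$ as in Lemma~\ref{lem:onepoly}, and set $p_k=p\overline p+\theta r_k\overline r_k$. Then $p_k(\one)=1$. Since $\one\notin V(p)$, we also have $V(p_k)=V(p)\cap V(r_k)$. Hence
\[
f=\delta_pf=2\sum_kn_k\delta_{p_k}\,.
\]
Proposition~\ref{prop:move} applied to the pair $(p_k,0)$ adds $2\delta_{p_k}$ to the nullity and leaves the signature unchanged. Apply it $n_k$ times to $L''$ for each $k$ with $n_k>0$, and $|n_k|$ times to $L'$ for each $k$ with $n_k<0$. The resulting links $J$ and $J'$ have the same signature and nullity on $\T^\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Invariance on $\T^\mu_!$ is contained in Theorem~\ref{thm:solv}. If $p(\omega)=0$ and $p(\one)=1$, then Proposition~\ref{prop:move} with $q=\pm1$ changes $\sigma_L(\omega)$ by $\pm1$ and increases $\eta_L(\omega)$ by $1$. This can be repeated at will.
\end{proof}

\begin{rem}
\label{rem:nonext}
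The indicator function of $\T^\mu_*$ lies in $\cZ$. Multiplying the differences of signatures and of nullities by it in the proof above, we see that Theorem~\ref{thm:complete}(ii) also holds with $\T^\mu_!\cap\T^\mu_*$ and $\T^\mu_*$ in place of $\T^\mu_!$ and $\T^\mu$. This version concerns only the invariants of~\cite{CF}, and involves no markings.
\end{rem}

\section{Genus bounds}
\label{sec:genus}

The goal of this section is a refined form of Theorem~\ref{thm:genus-intro}. We begin with the terms of the statement.

Following~\cite{CNT}, a \emph{colored cobordism} from $L$ to $L'$ is a union $\Sigma=\Sigma_1\cup\dots\cup\Sigma_\mu$ of properly embedded oriented surfaces in $S^3\times I$, meeting each other only in transverse double points, such that $\partial\Sigma_i=-L_i\times\{0\}\sqcup L_i'\times\{1\}$ and each connected component of $\Sigma_i$ meets both ends. We set $\chi(\Sigma)=\sum_i\chi(\Sigma_i)$. By a \emph{component} of $\Sigma$, we mean a connected component $S$ of some $\Sigma_i$. We write $g(S)$ for its genus, and call it \emph{$\omega$-trivial} if $\omega_i=1$. Set
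\[
\kappa_\omega(\Sigma,L)=\sum_{\{S,S'\}}\Big(\sum_{K,K'}|\lk(K,K')|-\Big|\sum_{K,K'}\lk(K,K')\Big|\Big)\,.
\]
The outer sum runs over the unordered pairs of components of different colors, at least one of which is $\omega$-trivial. The inner sums run over the components $K\subset\partial S$ and $K'\subset\partial S'$ of $L$. Define $\kappa_\omega(\Sigma,L')$ in the same way, and let $\kappa_\omega(\Sigma)$ be the larger of the two numbers. Besides the cases listed in the introduction, it vanishes whenever, in each of the two links, the linking numbers between any two given colors never take both signs.

\begin{thm}
\label{thm:genus}
Let $\Sigma$ be a colored cobordism from $L$ to $L'$ with $c$ double points. Then $L$ and $L'$ admit markings such that for all $\omega\in\T^\mu_!$,
\[
|\sigma_L(\omega)-\sigma_{L'}(\omega)|+|\eta_L(\omega)-\eta_{L'}(\omega)|\le-\chi(\Sigma)+c+\kappa_\omega(\Sigma)-2\sum_S(g(S)-1)\,,
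\]
where the sum runs over the $\omega$-trivial components of positive genus.
\end{thm}

Thus the genus of an $\omega$-trivial component only counts up to one.

\begin{proof}
Suppose that two components $S,S'$ meet in two points of opposite signs. We can remove these points by tubing $S$ along an arc in $S'$. This raises $g(S)$ by one and lowers $c$ by two, so it does not increase the right-hand side. We may therefore assume that all the intersection points of any two given components have the same sign.

\smallskip
\emph{Step 1: a closed plumbing.} Let $X_\Sigma$ be the exterior of $\Sigma$. By duality, $H_1(X_\Sigma)$ is freely generated by the meridians of the components, so the colors make $X_\Sigma$ a space over $\Z^\mu$. As every component meets both ends, we have $H_1(X_\Sigma,X_L)=H_1(X_\Sigma,X_{L'})=0$. Additivity of the Euler characteristic gives $\chi(X_\Sigma)=-\chi(\Sigma)+c$.

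The Seifert framings extend over the normal bundle of each component $S\subset\Sigma_i$. Indeed, the obstruction is the intersection number of a push-off of $S$ with $\Sigma_i$. This is the difference of the linking numbers of its boundary with $L_i'$ and with $L_i$, and both vanish. So $\partial X_\Sigma$ is the union of $X_L$, $X_{L'}$ and a plumbing $P_\Sigma$ of the pieces $S^\circ\times S^1$, where $S^\circ$ is $S$ with a small disc removed at each double point.

Let $\widehat S$ be the closed surface obtained by capping off $S$ with the discs $D_K$, oriented by $S$. Then $\widehat P=P_L\cup P_\Sigma\cup P_{L'}$ is a plumbing of pieces $\widehat S^\circ\times S^1$, where $\widehat S^\circ$ is $\widehat S$ with one hole for each adjacent edge. The edges between $\widehat S$ and $\widehat S'$ are of three kinds: edges of $\Gamma_L$, which keep their sign; double points, with their intersection sign; and edges of $\Gamma_{L'}$, whose sign is reversed. These signs add up to zero, because $S\cdot S'$ is the linking number of the boundaries of $S$ and $S'$ in $L'$ minus their linking number in $L$.

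We match the edges between $\widehat S$ and $\widehat S'$ in pairs of opposite signs. First, form as many pairs as possible inside $\Gamma_L$, and inside $\Gamma_{L'}$. Remaining edges of the same kind have the same sign, so the remaining pairs consist of edges of different kinds. In particular, no pair consists of two double points. By construction, exactly $\kappa_\omega(\Sigma,L)/2$ pairs lie inside $\Gamma_L$ and involve an $\omega$-trivial component, and similarly for $L'$.

\smallskip
\emph{Step 2: the manifold $Z$.} In $\widehat S=\widehat S\times\{0\}$, join the two holes of each pair by an arc, the arcs being disjoint. Push their interiors into $\widehat S\times I$, and let $H_S$ be their exterior. If $\widehat S$ is a sphere, also cap off $\widehat S\times\{1\}$ with a ball. Up to homotopy, $H_S$ is obtained from $\widehat S^\circ$ by attaching one $2$-cell for each pair, along a curve enclosing its two holes, and possibly a $3$-cell.

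A pair $\alpha$ of edges between $\widehat S$ and $\widehat S'$ determines annuli $A_\alpha\subset\partial H_S$ and $A'_\alpha\subset\partial H_{S'}$ around the corresponding arcs. The two boundary circles of $A_\alpha$, oriented as boundaries of the holes, are opposite in $H_1(A_\alpha)$, and the two edges have opposite signs. So the gluings~\eqref{eq:glue} at the two ends extend to an identification $A_\alpha\times S^1\cong A'_\alpha\times S^1$. We perform it by inserting a block $B_\alpha=T^2\times I\times I$. Two opposite sides of this block are $A_\alpha\times S^1$ and $A'_\alpha\times S^1$. The other two, which we call its \emph{ends}, are collars of the two plumbing tori in $\widehat P$. The pieces $H_S\times S^1$ and the blocks form a $4$-manifold $Y$ with $\chi(Y)=0$, whose boundary consists of $\widehat P$ and of the products $\widehat S\times S^1$ with $g(S)>0$. Set $Z=X_\Sigma\cup_{P_\Sigma}Y$. Then
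\[
\partial Z=-M_L\sqcup M_{L'}\sqcup\bigsqcup_{g(S)>0}\widehat S\times S^1\qquad\text{and}\qquad\chi(Z)=-\chi(\Sigma)+c\,.
\]

\smallskip
\emph{Step 3: the markings.} Represent the homomorphism $H_1(X_\Sigma)\to\Z^\mu$ by a map to the aspherical space $(S^1)^\mu$. We extend this map to $Z$. For an edge of sign $\varepsilon$ from $\widehat S$ to a component of color $j$, send the boundary of the corresponding hole to $t_j^\varepsilon$. At a double point, this is already the case. On a disc $D_K$, it is consistent with the value of the homomorphism on the Seifert longitude of $K$. So the map extends from $S^\circ\times S^1$ to $\widehat S^\circ\times S^1$. It then extends to $H_S\times S^1$, since the curve enclosing a pair of holes is sent to $t_jt_j^{-1}=1$.

On a block $B_\alpha$, the map is now defined on two opposite sides and on at most one end. Its restrictions to $T^2$ on these two sides induce the same homomorphism, and hence are homotopic. So the map extends over $B_\alpha$. This makes $Z$ a manifold over $\Z^\mu$, and we mark $L$ and $L'$ by restriction.

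\smallskip
\emph{Step 4: the signature of $Z$.} Let $\omega\in\T^\mu_*$. Then $Y$ and $P_\Sigma$ are $\omega$-acyclic, so $\sigma_\omega(Z)=\sigma_\omega(X_\Sigma)$. Stack $\Sigma$ on surfaces in $B^4$ bounded by $L$. The two exteriors are glued along $X_L$, whose boundary is $\omega$-acyclic, so their twisted signatures add \cite[Section~2.3]{CNT}. By~\ref{E3}, we get
\begin{equation}
\label{eq:sigZ}
\sigma_{L'}(\omega)-\sigma_L(\omega)=\sigma_\omega(Z)\,.
\end{equation}
By Lemma~\ref{lem:compare}, this equality then holds for all $\omega\in\T^\mu$.

\smallskip
\emph{Step 5: the first homology of $Z$.} From now on, fix $\omega\in\T^\mu_!$. We claim that
\begin{equation}
\label{eq:h}
\dim H_1(Z,M_{L'};\C^\omega)\le\tfrac12\kappa_\omega(\Sigma,L)\quad\text{and}\quad\dim H_1(Z,M_L;\C^\omega)\le\tfrac12\kappa_\omega(\Sigma,L')\,.
\end{equation}
By symmetry, it is enough to prove the first inequality. Let $Z^0\subset Z$ be the union of $X_\Sigma\cup M_{L'}$, of the pieces $H_S\times S^1$ with $S$ $\omega$-trivial, and of the blocks joining two such pieces. The remaining pieces and blocks are $\omega$-acyclic, and so are the subspaces along which they are attached. Hence $H_*(Z,Z^0;\C^\omega)=0$. By Lemma~\ref{lem:semi}, it suffices to generate the integral group $H_1(Z^0,M_{L'})$ with $\kappa_\omega(\Sigma,L)/2$ elements.

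We start from $H_1(X_\Sigma\cup M_{L'},M_{L'})=H_1(X_\Sigma,X_{L'})=0$. A piece $H_S\times S^1$ is attached along $R_S\times S^1$, where the connected surface $R_S$ is the union of $S^\circ$ and of the $D_K^\circ$ with $K\subset\partial S\cap L'$. Modulo $H_1(R_S)$, the group $H_1(H_S)$ is generated by the boundaries of the holes coming from $\Gamma_L$. Each of these is homologous in $H_S$, up to sign, to the boundary of the hole paired with it. So this piece contributes one generator for each pair at $\widehat S$ that lies inside $\Gamma_L$, namely the core of $A_\alpha$.

Now consider a block $B_\alpha$ in $Z^0$. If $\alpha$ does not lie inside $\Gamma_L$, then the block is attached along its two sides and at least one end. This is a connected set carrying $H_1(B_\alpha)$, so no generator is added. If $\alpha$ lies inside $\Gamma_L$, then the block adds one generator, a loop running through it. It also kills the cores of $A_\alpha$ and $A'_\alpha$, by identifying them with meridians. In total, we have one generator for each pair inside $\Gamma_L$ that involves an $\omega$-trivial component. This proves~\eqref{eq:h}.

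\smallskip
\emph{Step 6: conclusion.} Let $Z_\omega$ be obtained from $Z$ by filling in $\widehat S\times S^1$ with $\widehat S\times D^2$ for each $\omega$-trivial $S$ of positive genus. The character extends to $Z_\omega$, and the remaining boundary components $\widehat S\times S^1$ are $\omega$-acyclic. The twisted intersection form of $\widehat S\times D^2$ is zero, so $Z_\omega$ has the same twisted signature as $Z$ by Novikov additivity. Since $H_1(Z_\omega,Z;\C^\omega)=0$, the bounds~\eqref{eq:h} hold for $Z_\omega$ as well. Finally,
\[
\chi(Z_\omega)=-\chi(\Sigma)+c-2\sum_S(g(S)-1)\,,
\]
with the same sum as in the statement. The theorem follows from Proposition~\ref{prop:ineq} applied to $Z_\omega$ with $\cL=0$, together with~\eqref{eq:sigZ} and~\ref{E2}.
\end{proof}

\begin{ex}
\label{ex:kappa}
Let $L'=K\cup K'$ be the $2$-colored unlink, and let $n\ge1$. Split $K'$ by a band winding $n$ times around $K$. This gives a link $L$ with $L_1=K$ and $L_2=K_+\cup K_-$, where $\lk(K,K_\pm)=\pm n$. It also gives a cobordism $\Sigma$ from $L$ to $L'$ with $-\chi(\Sigma)+c=1$.

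Take $\omega=(1,-1)$, so that $\kappa_\omega(\Sigma)=2n$ and $\eta_{L'}(\omega)=1$. The disc $D_K^\circ$ has $2n$ holes, and the character is non-trivial on it, so $\beta_1^\omega(D_K^\circ\times S^1)=2n-1$. The other pieces of $P_L$ and the tori $T_e$ are $\omega$-acyclic, whence $\beta_1^\omega(P_L)=2n-1$. As $\beta_1^\omega(\partial X_L)=2$, the Mayer--Vietoris sequence gives $\eta_L(\omega)\ge2n-3$. The left-hand side in Theorem~\ref{thm:genus-intro} is thus at least $\kappa_\omega(\Sigma)-4$. Letting $n$ grow, we see that the inequality of \cite[Theorem~1.2]{CNT} does not extend to the full torus without correction, and that the coefficient of $\kappa_\omega(\Sigma)$ is optimal.
\end{ex}

\section{Links far from their mirror image}
\label{sec:ex}

We close with an application to the $3$-component links $L(n)$, $n\ge1$, of \cite[Section~6]{CFP}. Their linking numbers vanish, so they have a unique marking. It is computed there that $\sigma_{L(n)}$ vanishes on $\T^3_*$, while
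\[
\sigma_{L(n)}(1,\omega_2,\omega_3)=\sgn\operatorname{Re}\big((1-\omega_2)(1-\overline\omega_3)\big)\qquad\text{for }\omega_2,\omega_3\ne1\,.
\]
Let $L(n,k)$ be the $3$-colored link given by the split union of $k\ge1$ copies of $L(n)$.

\begin{cor}
The link $L(n,k)$ and its mirror image have the same signature and nullity on $\T^3_*$. However, they are not $0.5$-solvable cobordant, and every colored cobordism $\Sigma$ between them with $c$ double points satisfies $-\chi(\Sigma)+c\ge2k$.
\end{cor}

\begin{proof}
Under split union, the manifolds $M_L$ undergo connected sum, and the non-extended signatures add. By~\eqref{eq:rho}, the extended signatures add as well. So $\sigma_{L(n,k)}$ vanishes on $\T^3_*$, and equals $k$ at the point $(1,-1,-1)$ of $\T^3_!$. Taking the mirror image changes the sign of the signature \cite[Proposition~2.6]{CFP} and preserves the nullity. All linking numbers are zero, so $\kappa_\omega(\Sigma)=0$. The result now follows from Theorems~\ref{thm:solv} and~\ref{thm:genus-intro}.
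\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc. 78 (1975), 405--432.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Cha} J.~C. Cha, \emph{Symmetric Whitney tower cobordism for bordered 3-manifolds and links}, Trans. Amer. Math. Soc. 366 (2014), 3241--3273.

\bibitem{CL} J.~C. Cha and C.~Livingston, \emph{Knot signature functions are independent}, Proc. Amer. Math. Soc. 132 (2004), 2809--2816.

\bibitem{CCS} D.~Cimasoni, A.~Conway and G.~Simian, \emph{Algebraic concordance of links}, arXiv:2607.25972.

\bibitem{CFP} D.~Cimasoni, L.~Ferretti and I.~Popova, \emph{Extended signatures and link concordance}, arXiv:2503.24264.

\bibitem{CF} D.~Cimasoni and V.~Florens, \emph{Generalized Seifert surfaces and signatures of colored links}, Trans. Amer. Math. Soc. 360 (2008), 1223--1264.

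\bibitem{CMP} D.~Cimasoni, M.~Markiewicz and W.~Politarczyk, \emph{Torres-type formulas for link signatures}, arXiv:2304.02347.

\bibitem{COT} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003), 433--519.

\bibitem{CNT} A.~Conway, M.~Nagel and E.~Toffoli, \emph{Multivariable signatures, genus bounds and $0.5$-solvable cobordisms}, Michigan Math. J. 69 (2020); arXiv:1703.07540.

\bibitem{DFL} A.~Degtyarev, V.~Florens and A.~G. Lecuona, \emph{Slopes and concordance of links}, arXiv:2202.04529.

\bibitem{FQ} M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Lev} J.~Levine, \emph{A characterization of knot polynomials}, Topology 4 (1965), 135--141.

\bibitem{Liv} C.~Livingston, \emph{Signature functions of knots}, Proc. Amer. Math. Soc. 146 (2018); arXiv:1709.00732.

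\bibitem{NP} M.~Nagel and M.~Powell, \emph{Concordance invariance of Levine-Tristram signatures of links}, Doc. Math. 22 (2017), 25--43.

\bibitem{PS} A.~Parusi\'nski and Z.~Szafraniec, \emph{Algebraically constructible functions and signs of polynomials}, Manuscripta Math. 93 (1997), 443--456.

\bibitem{Tof} E.~Toffoli, \emph{The Atiyah--Patodi--Singer rho invariant and signatures of links}, Proc. Edinb. Math. Soc. 65 (2022).

\end{thebibliography}

\end{document}
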